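\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Alog}{\mathfrak{A}_{\mathrm{logical}}}
\newcommand{\Weyl}{\mathfrak{W}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\code}{\tilde{\mathcal{H}}}
\newcommand{\cells}{\mathcal{E}}
\newcommand{\lf}{\mathrm{lf}}

\title{Homological codes and the uniqueness of the GNS construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Vrana and Farkas, of the frustration free ground states of the abelian toric code on a CW complex. These states correspond to the states of a logical algebra determined by homology and locally finite cohomology. We observe that in every representation a frustration free state and its logical state are implemented by the same vectors. The comparison of their GNS representations then follows from the uniqueness of the GNS construction, and in a stronger form: the entire commutants are isomorphic, and the criterion for quasi-equivalence holds for all such states. We also give short proofs of the structure theorem for the logical algebra and of the results relating charges to (co-)homology at infinity.
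\end{abstract}

\section{Introduction}\label{sec:intro}

Kitaev's toric code \cite{Kitaev} can be defined on any CW complex with finite incidences, by placing qudits on the cells of one dimension and reading off the stabilizers from the boundary and coboundary maps. The infinite planar model was studied with operator algebraic methods in refs. \cite{AFH,Naaijkens}. The general case was treated by Vrana and Farkas \cite{VF}. They showed that the frustration free ground states correspond to the states of a logical algebra built from the (co-)homology of the complex, that this correspondence preserves the main properties of GNS representations, and that localized charges are labelled by (co-)homology classes at infinity.

The correspondence between states has since been extended. Ref. \cite{ADL} proves it for higher abelian quantum double models, together with the decomposition of a finite dimensional logical algebra. As in ref. \cite{VF}, this algebra is a quotient of the commutant of the stabilizers. Ref. \cite{CHPP} proves the correspondence for general stabilizer models, describes the logical algebra as a twisted group algebra, and uses groupoids to study the other ground states. The results announced in these two papers do not include the theorems of ref. \cite{VF} on GNS representations, for which we know no proof besides the original one.\footnote{Our comparison with refs. \cite{ADL,CHPP} rests on their opening sections only.}

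These theorems are the hard part of the classification. In ref. \cite{VF} a central element of the logical representation is extended to the physical Hilbert space by hand. To show that the extension is well defined, one approximates by local observables, sorts their terms by syndrome and estimates the result along a net. To show that it lies in the weak closure of the observables, one expands it in a strongly convergent series. Both steps disappear if we extend the \emph{unitaries of the commutant} instead. Such a unitary carries the cyclic vector to another cyclic vector with the same logical state, hence with the same physical state, and the uniqueness of the GNS construction supplies the extension. The centers then agree because an algebra and its commutant have the same center. The other arguments are shortened in a similar spirit. A symmetry replaces the Hilbert--Schmidt computation behind the structure of the logical algebra. The nets defining the polarization operators turn out to be eventually constant on a dense subspace. For the bijection between states, whose original proof is already brief, the saving is smaller: we need no commutant, ideal or quotient algebra.

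The ingredients are old. Lemma \ref{lem:code} is the orthogonality of syndrome spaces, familiar from stabilizer codes \cite{Gottesman}. The bijection is an instance of the reduction of quantum constraints developed by Grundling and Hurst (see ref. \cite{GL}). The isomorphism of commutants is what one expects from reducing a von~Neumann algebra by a projection of full central support \cite{Dixmier}, or from the theory of induced representations \cite{Rieffel}, although we use neither. The structure of twisted group algebras of finite abelian groups is classical \cite{Karpilovsky}. From ref. \cite{VF} we keep the use of state extension to produce ground states, the idea of locating the logical GNS space inside the physical one, and the argument for Proposition \ref{prop:charges}. None of its results is assumed.

Section \ref{sec:results} summarizes what is proved and section \ref{sec:examples} gives examples. Sections \ref{sec:homology} and \ref{sec:model} fix the topological and algebraic notation. The proofs concerning ground states occupy sections \ref{sec:ground} and \ref{sec:GNS}, and those concerning charges are in section \ref{sec:charges}.

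\section{Results}\label{sec:results}

Fix a CW complex $E$, a natural number $n$ and a finite abelian group $G$. The model has a qudit $\ell^2(G)$ on every $n$-cell, a star projection for every $(n-1)$-cell and a plaquette projection for every $(n+1)$-cell. The Hamiltonian is minus the sum of these projections, and a state is frustration free if it takes the value $1$ on each of them. The logical algebra $\Alog$ is the group algebra of
\begin{equation}
H=H^n_\lf(E;G)\times H_n(E;\hat G),
\end{equation}
twisted by the pairing between the two factors.

Frustration free states $\omega$ are in affine bijection with the states $\tilde\omega$ of $\Alog$ (Theorem \ref{thm:bijection}). If $H$ is finite, then $\Alog\simeq\mathbb C^{2^c}\otimes\mathcal B(\mathbb C^{2^q})$, where $c$ and $q$ are read off from the pairing (Theorem \ref{thm:structure}). These statements are the content of section 6 of ref. \cite{VF}, including its Theorem 6.5.

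The GNS representations of $\omega$ and $\tilde\omega$ have isomorphic commutants. They therefore have isomorphic centers, and one is irreducible, or a factor, iff the other is. Two frustration free states are unitarily equivalent, or quasi-equivalent, iff their logical states are (Theorem \ref{thm:GNS}). This contains Theorem 8.1 of ref. \cite{VF}, which deals with irreducibility, with the centers, and with quasi-equivalence of factor states.

The representation of a localized excitation depends only on its (co-)homology class at infinity (Proposition \ref{prop:charges}). Central unitaries, the polarization operators, detect this class through the pairing at infinity (Theorem \ref{thm:polarization}). These are Proposition 8.2, Theorem 8.4 and Proposition 8.6 of ref. \cite{VF}.

Thus all three theorems of ref. \cite{VF} are proved, under the same or weaker hypotheses. We do not revisit its computation of braiding phases or its examples of ground states with frustration.

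\section{Examples}\label{sec:examples}

The groups appearing here are computed in section 3 of ref. \cite{VF}. The examples are not used in the proofs.

\subsection{Surfaces}

Let $n=1$ and $G=\mathbb Z_2$. For the plane $H=0$, so there is exactly one frustration free state and it is pure. For an orientable surface with one end and infinite genus, $\Alog$ is an infinite tensor product of $2\times2$ matrix algebras. Its trace corresponds to a frustration free state whose GNS commutant is the hyperfinite factor of type $\mathrm{II}_1$.

\subsection{Products with the plane}

Let $E=F\times\mathbb R^2$ with $F$ a finite complex. Then $H\simeq H^{n-2}(F;G)\times H_n(F;\hat G)$ and the pairing vanishes. A frustration free state is therefore the same as a probability distribution on the characters of $H$. By Theorem \ref{thm:GNS}, two such states have unitarily equivalent GNS representations iff the distributions have the same support.

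\section{Chains and cochains}\label{sec:homology}

Let $\cells_i$ be the set of $i$-cells of $E$, empty for $i<0$. As in ref. \cite{VF}, we assume that each cell has nonzero incidence number with only finitely many cells of the next higher dimension. In the downward direction this is automatic. Put $\hat G=\Hom(G,\mathbb Q/\mathbb Z)$. The groups $C_i(E;\hat G)$ and $C^i_\lf(E;G)$ consist of finite sums of $i$-cells with the indicated coefficients, and $C_i^\lf(E;\hat G)$ and $C^i(E;G)$ consist of arbitrary sums. The boundary $\partial$ and the coboundary $\partial^T$ act on arbitrary sums and preserve finite ones. If at least one of the chain $b$ and the cochain $a$ is finite, then $\langle b,a\rangle=\sum_\alpha b_\alpha(a_\alpha)\in\mathbb Q/\mathbb Z$ is defined, and $\partial$ and $\partial^T$ are adjoint for this pairing.

It saves space to treat chains and cochains together. For $k\in\mathbb Z$ let
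\begin{equation}
V_k=C^{n-k}_\lf(E;G)\oplus C_{n+k}(E;\hat G),\qquad
\bar V_k=C^{n-k}(E;G)\oplus C^\lf_{n+k}(E;\hat G),
\end{equation}
and define $D:\bar V_k\to\bar V_{k-1}$ by $D(a,b)=(\partial^Ta,\partial b)$, so that $D^2=0$. Elements of $V_k$ are called finite. We write $x_K$ for the restriction of $x$ to a set $K$ of cells. For $u=(a,b)\in\bar V_k$ and $v=(a',b')\in\bar V_{-k}$, at least one of them finite, put
\begin{equation}
m(u,v)=e^{2\pi i\langle b,a'\rangle},\qquad \sigma(u,v)=m(u,v)\overline{m(v,u)}.
\end{equation}
The pairing $\sigma$ is nondegenerate, as can be checked cell by cell. Adjointness of $\partial$ and $\partial^T$ gives
\begin{equation}\label{eq:adjoint}
m(Du,v)=m(u,Dv),\qquad \sigma(Du,v)=\sigma(u,Dv)
\end{equation}
whenever the degrees match and $u$ or $v$ is finite.

The finite cycles and boundaries of degree $0$ are
\begin{equation}
N=\{v\in V_0\mid Dv=0\},\qquad S=DV_1,
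\end{equation}
and $N/S$ is the group $H$ of section \ref{sec:results}. By eq. \eqref{eq:adjoint}, $m=1$ on $S\times N$ and on $N\times S$. Hence $m$ and $\sigma$ descend to $H$. The groups at infinity are
\begin{equation}
Q_k=\frac{\{x\in\bar V_k\mid Dx\text{ is finite}\}}{V_k+D\bar V_{k+1}}=H_\infty^{n-k}(E;G)\times H^\infty_{n+k-1}(E;\hat G).
\end{equation}

For locally finite complexes of finite dimension, a proper homotopy equivalence induces isomorphisms of all these (co-)homology groups, compatible with the pairings \cite{HR,Geoghegan}. This standard fact is what turns the results below into statements about the proper homotopy type of $E$, here as in ref. \cite{VF}. It plays no role in their proofs.

\section{Weyl operators and the model}\label{sec:model}

Let $\Gamma$ be an abelian torsion group with a bicharacter $m$. We write $\Weyl(\Gamma)$ for the C*-algebra on $\ell^2(\Gamma)$ generated by the linearly independent unitaries $W(u)\ket v=m(u,v)\ket{u+v}$. They satisfy
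\begin{equation}\label{eq:weyl}
W(u)W(v)=m(u,v)W(u+v),\qquad W(u)W(v)=\sigma(u,v)W(v)W(u),
\end{equation}
the second relation being a consequence of the first. Their linear span is a union of finite dimensional C*-algebras, one for each finite subgroup. On each of these a *-homomorphism is contractive, and isometric if injective. It follows that \emph{any family of unitaries satisfying eq. \eqref{eq:weyl} defines a *-homomorphism on $\Weyl(\Gamma)$}, which is isometric if the unitaries are linearly independent.

Let $\A$ be the quasi-local algebra with one copy of $\mathcal B(\ell^2(G))$ for each $n$-cell. On one site let $X^g\ket h=\ket{g+h}$ and $Z^\chi\ket h=e^{2\pi i\chi(h)}\ket h$. For $(a,b)\in V_0$ let $X^a$ and $Z^b$ be the corresponding tensor products. The operators $W(a,b)=X^aZ^b$ form a basis of the local observables and satisfy eq. \eqref{eq:weyl}. Thus $\A=\Weyl(V_0)$, and $\Weyl(N)$ is a subalgebra of $\A$.

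\begin{defn}
The logical algebra is $\Alog=\Weyl(H)$. For $v\in N$ we denote by $W[v]$ the generator belonging to the class of $v$, and $p:\Weyl(N)\to\Alog$ is the *-homomorphism $W(v)\mapsto W[v]$.
\end{defn}

This is the algebra described in Proposition 6.3 of ref. \cite{VF}.\footnote{It is first defined there as the commutant in $\A$ of $W(S)$, divided by the closed span $J$ of the elements $W(v)-W(v+s)$ with $v\in N$, $s\in S$. We do not need this description, but it is easily recovered. Averaging $\Ad W(s)$ over a finite subgroup of $S$ is contractive and fixes the commutant. For large subgroups it sends $W(v)$ to $0$ if $v\notin N$, so the commutant is $\Weyl(N)$. The map $p$ vanishes on the ideal $J$, and the induced map has an inverse because the classes of the $W(v)$ modulo $J$ satisfy the relations of $\Weyl(H)$.}

The map $s\mapsto W(s)$ is a representation of $S$. The star and plaquette projections
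\begin{equation}
A_\alpha=\frac1{|G|}\sum_{g\in G}X^{\partial^T(ge_\alpha)},\qquad
B_\beta=\frac1{|G|}\sum_{\chi\in\hat G}Z^{\partial(\chi e_\beta)}
\qquad(\alpha\in\cells_{n-1},\ \beta\in\cells_{n+1})
\end{equation}
are its averages over finite subgroups which together generate $S$. A vector is therefore fixed by all these projections iff it is fixed by $W(S)$. Applying this to the GNS vector, we see that a state $\omega$ is frustration free iff $\omega(W(s))=1$ for all $s\in S$. Such a state is a ground state, since for each of the projections $h$ and each local $A$ we have $\omega(A^*[-h,A])=\omega(A^*(I-h)A)\ge0$.

\section{Ground states}\label{sec:ground}

For a representation $\pi$ of $\A$ on $\Hil$, the \emph{code subspace} $\code$ consists of the vectors fixed by $\pi(W(s))$ for all $s\in S$. We say that a vector $\psi$ \emph{implements} the state $\omega$ in $\pi$ if $\omega(A)=\langle\psi|\pi(A)\psi\rangle$ for all $A$.

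\begin{lem}\label{lem:code}
If $v\in V_0\setminus N$, then $\pi(W(v))\code$ is orthogonal to $\code$. If $v\in N$, then $\pi(W(v))$ preserves $\code$, and $\tilde\pi(W[v])=\pi(W(v))|_{\code}$ defines a representation $\tilde\pi$ of $\Alog$.
\end{lem}
\begin{proof}
Let $\psi\in\code$ and $y\in V_1$. By eqs. \eqref{eq:weyl} and \eqref{eq:adjoint}, the unitary $\pi(W(Dy))$ multiplies the vector $\pi(W(v))\psi$ by $\sigma(y,Dv)$. If $Dv\ne0$, this eigenvalue differs from $1$ for some $y$, so the vector is orthogonal to $\code$. If $Dv=0$, it is always $1$, so the vector lies in $\code$. In that case $W(v+s)=W(v)W(s)$ for $s\in S$. The restrictions thus depend only on the class of $v$, and they satisfy eq. \eqref{eq:weyl}.
\end{proof}

\begin{thm}\label{thm:bijection}
The formula
\begin{equation}\label{eq:bijection}
\omega(W(v))=\begin{cases}\tilde\omega(W[v])&\text{if }v\in N\\0&\text{otherwise}\end{cases}
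\end{equation}
defines an affine weak-* homeomorphism between the frustration free states $\omega$ of $\A$ and the states $\tilde\omega$ of $\Alog$. For every representation $\pi$ of $\A$, the vectors implementing $\omega$ in $\pi$ are exactly those implementing $\tilde\omega$ in $\tilde\pi$.
\end{thm}
\begin{proof}
A unit vector implements a frustration free state iff it lies in $\code$. In that case, by Lemma \ref{lem:code}, the states it implements in $\pi$ and in $\tilde\pi$ are related by eq. \eqref{eq:bijection}. Taking the GNS vector, we see that every frustration free $\omega$ has a logical state $\tilde\omega$. The formula shows that each of the two determines the other, affinely and continuously, so the last statement follows as well.

Given any state $\tilde\omega$, extend $\tilde\omega\circ p$ from $\Weyl(N)$ to a state of $\A$ by the Hahn--Banach theorem. The extension equals $1$ on $W(S)$, and its logical state is $\tilde\omega$.
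\end{proof}

It remains to describe $\Alog$ when it has finite dimension. Let $R$ be the group of those $h\in H$ for which $\sigma(\cdot,h)=1$. It is the product of the subgroup of $H^n_\lf(E;G)$ annihilated by $H_n(E;\hat G)$ and the subgroup of $H_n(E;\hat G)$ annihilated by $H^n_\lf(E;G)$.

\begin{thm}\label{thm:structure}
If $H$ is finite, $2^c=|R|$ and $2^{2q+c}=|H|$, then
\begin{equation}
\Alog\simeq\mathbb C^{2^c}\otimes\mathcal B(\mathbb C^{2^q}).
\end{equation}
\end{thm}
\begin{proof}
Conjugation by $W(h')$ multiplies $W(h)$ by $\sigma(h',h)$, so the center is spanned by the $W(h)$ with $h\in R$. Hence $\Alog$ is a direct sum of $|R|$ full matrix algebras. The characters $\chi$ of $H$ act by the automorphisms $W(h)\mapsto\chi(h)W(h)$, whose only common fixed points are the scalars. These automorphisms permute the summands. The units of the summands in one orbit add up to a nonzero fixed projection, which must be $I$. So there is only one orbit, and every summand has dimension $|H|/|R|=2^{2q}$.
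\end{proof}

\section{GNS representations}\label{sec:GNS}

We use two textbook facts \cite[sections 2.3 and 2.4]{BR}. The first is the uniqueness of the GNS construction: if cyclic vectors in two representations implement the same state, then a unitary intertwiner maps one vector to the other. The second is that two representations are quasi-equivalent iff they have the same normal states. The normal states of $\pi$ are those given by density operators, that is, those implemented in the countable multiple $\pi^{\oplus\infty}$.

For states $\omega_1,\omega_2$ with GNS representations $\pi_1,\pi_2$, these facts give the following criteria.
\begin{itemize}
\item[(a)] $\pi_1$ and $\pi_2$ are unitarily equivalent iff a cyclic vector of $\pi_2$ implements $\omega_1$.
\item[(b)] $\pi_1$ and $\pi_2$ are quasi-equivalent iff $\omega_1$ is implemented in $\pi_2^{\oplus\infty}$ and $\omega_2$ is implemented in $\pi_1^{\oplus\infty}$.
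\end{itemize}
For the sufficiency in (b), note that by uniqueness each representation is then contained in the countable multiple of the other.

\begin{thm}\label{thm:GNS}
Let $\omega$ be frustration free, with GNS triple $(\Hil,\pi,\Omega)$.
\begin{enumerate}
\item $(\code,\tilde\pi,\Omega)$ is a GNS triple of $\tilde\omega$.
\item Restriction to $\code$ is a *-isomorphism $\pi(\A)'\to\tilde\pi(\Alog)'$. In particular, $\pi(\A)''$ and $\tilde\pi(\Alog)''$ have isomorphic centers, and $\omega$ is pure, or a factor state, iff $\tilde\omega$ is.
\item Two frustration free states have unitarily equivalent (respectively, quasi-equivalent) GNS representations iff their logical states do.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that a vector $\psi\in\code$ is cyclic for $\pi$ iff it is cyclic for $\tilde\pi$. By Lemma \ref{lem:code}, the vector $\pi(W(v))\psi$ lies in $\code$ for $v\in N$ and is orthogonal to $\code$ otherwise. If all these vectors span a dense subspace of $\Hil$, then those with $v\in N$ span a dense subspace of $\code$. Conversely, if $\psi$ is cyclic for $\tilde\pi$, then the invariant subspace $\overline{\pi(\A)\psi}$ contains $\Omega\in\code$, so it is $\Hil$. Taking $\psi=\Omega$ proves the first statement.

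The operators in $\pi(\A)'$ preserve $\code$, so restriction is a *-homomorphism into $\tilde\pi(\Alog)'$. It is injective, because an operator in either commutant is determined by its value on $\Omega$. Let $\tilde U$ be a unitary in $\tilde\pi(\Alog)'$. The vector $\tilde U\Omega$ implements $\tilde\omega$ and is cyclic for $\tilde\pi$. By Theorem \ref{thm:bijection} and the previous paragraph, it implements $\omega$ and is cyclic for $\pi$. Uniqueness of the GNS construction gives a unitary $U\in\pi(\A)'$ with $U\Omega=\tilde U\Omega$, and then $U$ restricts to $\tilde U$. Since unitaries span $\tilde\pi(\Alog)'$, restriction is surjective. The rest of the second statement follows because a von~Neumann algebra has the same center as its commutant, and a state is pure iff its GNS commutant is trivial.

Finally, the code subspace of a direct sum is the direct sum of the code subspaces. By Theorem \ref{thm:bijection} and the first paragraph, each of the criteria (a) and (b) therefore holds for $\omega_1,\omega_2$ iff it holds for $\tilde\omega_1,\tilde\omega_2$, with the same vectors.
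\end{proof}

\section{Charges}\label{sec:charges}

For $x=(\delta,\gamma)\in\bar V_0$ the unitaries $\sigma(x,v)W(v)$ satisfy eq. \eqref{eq:weyl}. Hence
\begin{equation}
\rho_x(W(v))=\sigma(x,v)W(v)
\end{equation}
defines automorphisms of $\A$ with $\rho_{x+x'}=\rho_x\circ\rho_{x'}$. For finite $x$ we have $\rho_x=\Ad W(x)$. In general $\rho_x$ is the pointwise limit of the $\Ad W(x_K)$ over finite sets $K$, so it is the map $\rho_{(\gamma,\delta)}$ of ref. \cite{VF}. The localized excitations of a frustration free state $\omega$ are the states $\omega\circ\rho_x$ with $Dx$ finite.

\begin{prop}\label{prop:charges}
If $\omega$ is frustration free and $Dx$ is finite, then the GNS representation of $\omega\circ\rho_x$ depends, up to unitary equivalence, only on the class of $x$ in $Q_0=H^n_\infty(E;G)\times H^\infty_{n-1}(E;\hat G)$.
\end{prop}
\begin{proof}
For $y\in\bar V_1$ the automorphism $\rho_{Dy}$ multiplies $W(v)$ by $\sigma(y,Dv)$, which is $1$ for $v\in N$. Thus $\omega\circ\rho_{Dy}=\omega$ by eq. \eqref{eq:bijection}. For $u\in V_0$ we get $\omega\circ\rho_{Dy+x+u}=\omega\circ\rho_x\circ\Ad W(u)$, and an inner automorphism does not change the equivalence class.
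\end{proof}

The operators which measure these charges exist for a wider class of states. From now on $K$ runs over the finite subsets of $\cells_{n-1}\cup\cells_{n+1}$, ordered by inclusion, and $S_K=\{Dy\mid y\in V_1,\ y_K=0\}$. By eq. \eqref{eq:adjoint}, for $x\in\bar V_0$ and $y\in\bar V_1$, at least one of them finite,
\begin{equation}\label{eq:far}
\sigma(x,Dy)=1\qquad\text{if }y_K=0\text{ and }\supp Dx\subseteq K.
\end{equation}

\begin{defn}[{\cite[Definition 8.3]{VF}}]
A state $\omega$ is an asymptotic ground state if for every $\varepsilon>0$ there is a $K$ such that $|\omega(W(s))-1|<\varepsilon$ for all $s\in S_K$.
\end{defn}

\begin{thm}\label{thm:polarization}
Let $\omega$ be an asymptotic ground state, with GNS triple $(\Hil,\pi,\Omega)$.
\begin{enumerate}
\item For $y\in\bar V_1$ with $Dy$ finite, the strong limit
\begin{equation}
P_\omega(y)=\lim_K\pi\big(W(D(y-y_K))\big)
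\end{equation}
exists and lies in the center of $\pi(\A)''$. It defines a unitary representation of $Q_1=H^{n-1}_\infty(E;G)\times H^\infty_n(E;\hat G)$.
\item For $x\in\bar V_0$ with $Dx$ finite, $\omega\circ\rho_x$ is an asymptotic ground state. In its GNS triple $(\Hil,\pi\circ\rho_x,\Omega)$ we have
\begin{equation}\label{eq:shift}
P_{\omega\circ\rho_x}(y)=\sigma(x,Dy)\overline{\sigma(Dx,y)}\,P_\omega(y).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Hil_K$ be the space of vectors fixed by $\pi(W(S_K))$. These spaces increase with $K$, and we claim that their union is dense. For $\varepsilon$ and $K$ as in the definition, the orbit of $\Omega$ under $S_K$ stays within distance $\sqrt{2\varepsilon}$ of $\Omega$. So does its closed convex hull. The hull has a unique vector of least norm, which is therefore fixed by $S_K$ (the argument of ref. \cite{AB}). Thus $\Omega$ lies in the closure of the union. By eq. \eqref{eq:far}, $\pi(W(v))$ maps $\Hil_K$ into $\Hil_{K\cup\supp Dv}$. The closure is then invariant under $\pi(\A)$, which proves the claim.

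For $Dy$ finite write $T(y)=\pi(W(Dy))$. This is multiplicative in $y$, since $m(Dy,Dy')=m(D^2y,y')=1$. If $K'\supseteq K$, then $T(y_{K'}-y_K)$ is the identity on $\Hil_K$. Hence the net $T(y-y_{K'})$ is eventually constant on $\Hil_K$, and it converges strongly to an operator $P_\omega(y)\in\pi(\A)''$ with
\begin{equation}\label{eq:constant}
P_\omega(y)=T(y-y_K)\quad\text{on }\Hil_K.
\end{equation}
The limit is an isometry. It is multiplicative in $y$, because products of bounded nets respect strong limits, and so it is unitary, with inverse $P_\omega(-y)$. By eq. \eqref{eq:far} the net eventually commutes with any given $\pi(W(v))$, so the limit is central.

Clearly $P_\omega(y)=I$ for finite $y$. Now let $f\in\bar V_2$. Given $K$, let $L$ be the finite set of $(n\pm2)$-cells having nonzero incidence with a cell of $K$. Then $y=D(f-f_L)$ vanishes on $K$, satisfies $Dy=0$, and differs from $Df$ by a finite element. By eq. \eqref{eq:constant}, $P_\omega(Df)=P_\omega(y)=T(y)=I$ on $\Hil_K$. As $K$ was arbitrary, $P_\omega(Df)=I$, and $P_\omega$ factors through $Q_1$.

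For the second statement take $K\supseteq\supp Dx$. By eq. \eqref{eq:far}, $\rho_x$ fixes $W(S_K)$ pointwise, so $\omega\circ\rho_x$ is an asymptotic ground state. Moreover, $\rho_x$ multiplies $W(D(y-y_K))$ by
\begin{equation}
\sigma(x,Dy)\overline{\sigma(x,D(y_K))}=\sigma(x,Dy)\overline{\sigma(Dx,y)},
\end{equation}
which does not depend on $K$. Passing to the limit gives eq. \eqref{eq:shift}.
\end{proof}

For $x=(\delta,\gamma)$ and $y=(a,b)$ the phase in eq. \eqref{eq:shift} is
\begin{equation}
\exp2\pi i\big(\langle\gamma,\partial^Ta\rangle-\langle\partial\gamma,a\rangle+\langle b,\partial^T\delta\rangle-\langle\partial b,\delta\rangle\big).
\end{equation}
The first two terms form the pairing at infinity of $\gamma$ with $a$, and the last two that of $b$ with $\delta$. This is the character found in Proposition 8.6 of ref. \cite{VF}.

\end{document}
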